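\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\hdef}[1]{\textbf{#1}}

\begin{document}

\title[Local-acyclicity for mutation-finite quivers]{On local-acyclicity and upper cluster algebras for mutation-finite quivers: a proof by valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{upper cluster algebra, locally-acyclic, maximal green sequence, valuation}
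\subjclass[2020]{Primary 13F60}

\begin{abstract}
Every cluster algebra is contained in its upper cluster algebra, and the two agree when the cluster algebra is locally-acyclic. Mills proved that for a mutation-finite quiver, with principal coefficients and a suitably localized ground ring, both properties are equivalent to the existence of a maximal green sequence.

We give a short proof of this theorem. The main point is that no valuation can be positive on all the cluster variables of a surface, and we read this off from exchange relations alone. No expansion formulas or skein relations are needed.
\end{abstract}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are commutative rings built recursively from a quiver. Their generators, the \emph{cluster variables}, come in finite sets called \emph{clusters}, and each new generator is determined by a three-term \emph{exchange relation}. A cluster algebra $\A$ lies in the ring of Laurent polynomials in each of its clusters. The intersection of these rings is the \emph{upper cluster algebra} $\U$ of \cite{BFZ}, and one would like to know when $\A=\U$.

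Muller \cite{Mu1,Mu2} showed that equality holds when $\A$ is \emph{locally-acyclic}, which means roughly that $\spec\A$ is covered by the spectra of cluster algebras whose quivers have no oriented cycles. In the early examples, equality also went together with the existence of a \emph{maximal green sequence}; see the introduction of \cite{CLS}. Mills \cite{Mi2} proved that the three properties are equivalent for mutation-finite quivers. He also disproved the general conjecture relating $\A=\U$ to maximal green sequences. His counterexample is independent of his theorem on mutation-finite quivers, and we do not discuss it.

The proof in \cite{Mi2} draws on several sources. Surfaces with boundary and at least two marked points, and all exceptional classes but $\X_7$, are covered by \cite{Mu1,CLS}. Once-punctured closed surfaces are covered by Ladkani \cite{La}, and $\X_7$ by a grading argument. Two hard cases remain. For closed surfaces with several punctures, Mills uses an identity for notched arcs from the work of Musiker, Schiffler and Williams on snake graph expansions \cite[Section 12]{MSW}. For surfaces whose only marked point is on the boundary, he uses the skein relations of \cite{MW} and the theorem of Canakci, Lee and Schiffler \cite{CLS} that closed loops belong to $\A$.

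The purpose of this note is to prove Mills' theorems without these results. In the statements, $\ZZ=\Z[y_1^{\pm1},\dots,y_n^{\pm1}]$, and $\A^\bullet_\Op(Q)$ is the cluster algebra with principal coefficients over the regular functions on a non-empty open set $\Op\subseteq\spec\ZZ$.

\begin{theorem}[{\cite[Theorem 1.1]{Mi2}}]\label{thm:main}
Let $Q$ be a connected mutation-finite quiver with $n$ vertices.
\begin{enumerate}
\item[(a)] If $Q$ is not of type $\X_7$ and does not come from a once-punctured closed surface, then $\A^\bullet_\Op(Q)$ is locally-acyclic for some $\Op$. Unless $Q$ comes from a closed surface, one can take $\Op=\spec\ZZ$.
\item[(b)] In the two remaining cases, $\A^\bullet_\Op(Q)$ differs from its upper cluster algebra for every $\Op$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Mi2}}]\label{thm:equiv}
For a connected mutation-finite quiver $Q$, the following conditions are equivalent.
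\begin{enumerate}
\item $Q$ has a maximal green sequence.
\item $\A^\bullet_\Op(Q)$ equals its upper cluster algebra for some $\Op$.
\item $\A^\bullet_\Op(Q)$ is locally-acyclic for some $\Op$.
\end{enumerate}
They fail exactly for $\X_7$ and for once-punctured closed surfaces.
\end{theorem}

\begin{proof}
Condition (3) implies (2) by Theorem~\ref{thm:muller}. So Theorem~\ref{thm:main} shows that (2) and (3) fail exactly in the two cases named. The same is true of (1) by the earlier classification in Theorem~\ref{thm:green}, which \cite{Mi2} also uses at this step.
\end{proof}

The proof of Theorem~\ref{thm:main}(a) runs as follows. Given a prime ideal, we choose a seed with as few variables in it as possible. This reduces the problem to showing that no prime contains \emph{all} the cluster variables of a surface. Such a prime would give a valuation that is positive on every cluster variable. An exchange relation with a linear term then forces one side of a triangle to have a larger value than one of the other two, and in both hard cases a few of these inequalities give a contradiction. Apart from Theorem~\ref{thm:green}, we quote only the classification of mutation-finite quivers, the surface model, and general facts about upper cluster algebras and valuations.

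Several ingredients have earlier sources. Lemma~\ref{lem:sink} is Muller's covering pair argument, and Lemmas~\ref{lem:cut}, \ref{lem:exceptional} and \ref{lem:boundary} rework arguments from \cite{Mu1,CLS}. Muller uses an exchange relation with a linear term in \cite[Proposition 11.8]{Mu1} to show that an ideal equals its square. Beyer and Muller \cite{BM} minimize the number of vanishing arcs, and use Ptolemy relations to show that when two sides of a triangle vanish, so does the third; see \cite{Be} for punctured surfaces with boundary. Our inequalities refine that statement. Part (b) uses the grading method of \cite{BFZ,La} in the form that Mills gave it for $\X_7$. What is new, as far as we know, is the use of valuations in Lemmas~\ref{lem:closed} and \ref{lem:one}.

Section~\ref{sec:background} collects the definitions and the results that we quote. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

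\section{Background}\label{sec:background}

\subsection{Quivers and mutation}

Quivers are finite and have no loops or $2$-cycles. To \hdef{mutate} at a vertex $k$, add an arrow $i\to j$ for each path $i\to k\to j$, reverse the arrows at $k$, and cancel $2$-cycles. A quiver is \hdef{mutation-finite} if mutations produce only finitely many quivers from it.

\begin{theorem}[\cite{FeST}]\label{thm:class}
A connected mutation-finite quiver has at most two vertices, or comes from a triangulated marked surface, or is mutation equivalent to one of
\[
E_6,\ E_7,\ E_8,\ \widetilde E_6,\ \widetilde E_7,\ \widetilde E_8,\ E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\ \X_6,\ \X_7.
\]
\end{theorem}

The \hdef{framed quiver} of $Q$ has an additional frozen vertex $i^*$ and an arrow $i\to i^*$ for each vertex $i$. A mutable vertex is \hdef{green} if it receives no arrow from a frozen vertex. A \hdef{maximal green sequence} starts at the framed quiver, mutates only at green vertices, and ends when there are none.

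\begin{theorem}[\cite{Mi1}]\label{thm:green}
A connected mutation-finite quiver has a maximal green sequence if and only if it is not of type $\X_7$ and does not come from a once-punctured closed surface.
\end{theorem}

\subsection{Cluster algebras and upper cluster algebras}

A \hdef{seed} is a quiver whose vertices are declared mutable or frozen and are labeled by algebraically independent variables. By the quiver of a seed we usually mean its mutable part. Mutation at a mutable vertex $k$ replaces $x_k$ by the variable $x_k'$ given by the \hdef{exchange relation}
\[
x_kx_k'=M_k^++M_k^- .
\]
Here $M_k^+$ is the product of the variables at the heads of the arrows leaving $k$, and $M_k^-$ is the product of those at the tails of the arrows entering $k$. We put $\hat y_k=M_k^+/M_k^-$. The \hdef{cluster variables} are the mutable variables of all seeds obtained by mutation.

Let $\ZZ$ be the ring of integer Laurent polynomials in the frozen variables. The letters $m,m',m_1,m_2,\dots$ always denote monomials in the frozen variables, so they are units of $\ZZ$. Open sets $\Op\subseteq\spec\ZZ$ are always non-empty. Since $\ZZ$ is factorial, the ring $R$ of regular functions on $\Op$ is $\ZZ[f^{-1}]$ for some $f\neq0$. The \hdef{cluster algebra} $\A_\Op$ is generated over $R$ by the cluster variables. The \hdef{upper cluster algebra} $\U_\Op$ is the intersection, over all seeds, of the rings $R[x_1^{\pm1},\dots,x_n^{\pm1}]$. We have $\A_\Op\subseteq\U_\Op$ by \cite{FZ}, and we omit $\Op$ when $R=\ZZ$.

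The coefficients are \hdef{principal} if the initial quiver is a framed quiver. Its extended exchange matrix then has full rank, which has two consequences.

\begin{theorem}[{\cite[Lemma 3.2 and Corollary 1.9]{BFZ}}]\label{thm:bfz}
Suppose that the coefficients are principal.
\begin{enumerate}
\item In every seed, the Laurent monomials $\hat y_1,\dots,\hat y_n$ are multiplicatively independent.
\item An element lies in $\U$ if it is a Laurent polynomial over $\ZZ$ in one seed and in the $n$ adjacent seeds.
\end{enumerate}
\end{theorem}

\subsection{Locally-acyclic cluster algebras}

Freezing a set $S$ of cluster variables in a seed gives a cluster algebra over $R[x^{\pm1}:x\in S]$. It is a \hdef{cluster localization} if it equals $\A_\Op[x^{-1}:x\in S]$. A cluster algebra is \hdef{acyclic} if the quiver of one of its seeds has no oriented cycle. The algebra $\A_\Op$ is \hdef{locally-acyclic} if, for each prime ideal $P$, it has an acyclic cluster localization with $S\cap P=\varnothing$.

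\begin{theorem}[\cite{Mu2}]\label{thm:muller}
Every acyclic freezing is a cluster localization. If $\A_\Op$ is locally-acyclic, then $\A_\Op=\U_\Op$.
\end{theorem}

Muller works over $\ZZ$. His proofs apply unchanged over $\ZZ[f^{-1}]$, and \cite{Mi2} uses the theorem in this form.

\begin{definition}
Given a seed and a prime $P\subset\A_\Op$, the \hdef{vanishing subquiver} $Z_P$ is the full subquiver on the mutable vertices whose variables lie in $P$.
\end{definition}

Freezing the vertices outside $Z_P$ and applying Theorem~\ref{thm:muller} gives the following criterion.

\begin{lemma}\label{lem:criterion}
If each prime $P$ has a seed in which $Z_P$ has no arrows, then $\A_\Op$ is locally-acyclic.
\end{lemma}

We also need the standard existence theorem for valuations.

\begin{theorem}[{\cite[Theorem 10.2]{Ma}}]\label{thm:val}
Let $P$ be a prime ideal of a domain $A$. The fraction field of $A$ has a valuation $\nu$, with values in a totally ordered abelian group, such that $\nu>0$ on $P$ and $\nu=0$ on $A\setminus P$.
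\end{theorem}

\subsection{Cluster algebras from surfaces}

We follow \cite{FST}. A \hdef{marked surface} $\Sigma$ is a compact connected oriented surface with a non-empty finite set of marked points that meets every boundary component. Interior marked points are \hdef{punctures}. We exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles.

Arcs are untagged, and boundary segments do not count as arcs. A \hdef{noose} is an arc that cuts out a once-punctured monogon. Every compatible family of arcs extends to a triangulation $T$. The quiver $Q_T$ has a vertex for each arc of $T$. Each triangle that is not self-folded contributes arrows joining its sides clockwise, and $2$-cycles are cancelled. The folded side of a self-folded triangle gets the same arrows as the noose around it.

\begin{theorem}[{\cite{FST}, \cite[Theorem 6.1 and Chapter 8]{FT}}]\label{thm:surface}
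Consider a seed with quiver $Q_{T_0}$ and arbitrary frozen vertices. The quiver of each of its mutations is isomorphic to some $Q_T$. Each arc $\gamma$ determines an element $x_\gamma$, which is a cluster variable, or a product of two if $\gamma$ is a noose. Each triangulation $T$ determines a seed with quiver $Q_T$, with $x_\gamma$ at each vertex $\gamma$ that is not a noose. With $x_b=1$ for boundary segments $b$, these seeds have the following exchange relations.
\begin{enumerate}
\item Let $\gamma,\gamma'$ be the diagonals of a quadrilateral with consecutive sides $a_1,a_2,a_3,a_4$, and suppose that none of the four triangles they cut out is self-folded. Then mutation at $\gamma$ replaces $\gamma$ by $\gamma'$, and
\begin{equation}\label{eq:ptolemy}
x_\gamma x_{\gamma'}=m\,x_{a_1}x_{a_3}+m'x_{a_2}x_{a_4}.
\end{equation}
\item Let $\alpha,\beta$ bound a once-punctured digon, and let $\rho,\sigma$ join the puncture to its two corners. Then
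\begin{equation}\label{eq:digon}
x_\rho x_\rho'=m_1x_\alpha+m_2x_\beta,\qquad x_\sigma x_\sigma'=m_3x_\alpha+m_4x_\beta .
\end{equation}
\end{enumerate}
\end{theorem}

Suppose that two distinct members of a compatible family of arcs and boundary segments have consecutive ends at a marked point. To \hdef{cut the corner} between these ends is to draw the curve that runs beside the first member, across the corner, and beside the second. This curve is not contractible, because the two members are not isotopic. So it is an arc or a boundary segment, it is compatible with the family, and it forms a triangle with the two members.

Call a quiver \hdef{bordered} if it is a disjoint union of quivers $Q_T$ of surfaces with non-empty boundary. A single vertex is bordered, being the quiver of a square. Mutations of bordered quivers are bordered.

\begin{lemma}\label{lem:cut}
For any marked surface, every proper full subquiver of $Q_T$ is bordered. Hence every full subquiver of a bordered quiver is bordered.
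\end{lemma}

\begin{proof}
By induction it suffices to delete one vertex $\gamma$. Exchanging a noose with the arc inside it is an automorphism of $Q_T$, so we may assume that $\gamma$ is not a noose. Cut $\Sigma$ along $\gamma$ and discard any component that is an unpunctured triangle. Each remaining component is a marked surface with boundary, triangulated by the remaining arcs. Together their quivers form $Q_T\setminus\{\gamma\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Exceptional mutation-finite quivers}

\begin{lemma}\label{lem:sink}
A vertex of $Z_P$ has an incoming arrow in $Z_P$ if and only if it has an outgoing arrow in $Z_P$.
\end{lemma}

\begin{proof}
If $x_k\in P$ then $M_k^++M_k^-\in P$, so $P$ contains both monomials or neither.
\end{proof}

\begin{lemma}\label{lem:exceptional}
Suppose that $Q$ has at most two vertices, or is in one of the exceptional classes of Theorem~\ref{thm:class} other than $\X_7$. Then there is a seed in which $Z_P$ is bordered for every $P$.
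\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sink}, every arrow of $Z_P$ lies on a directed path that is infinite in both directions. So in an acyclic seed $Z_P$ has no arrows. This leaves $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$ and $\X_6$.

The standard representative of each of these classes \cite{FeST,DO} is a five-vertex core with pendant paths attached. In the first three cases the core is a double arrow $u\rightrightarrows v$ with three paths $v\to a_i\to u$; it comes from the twice-punctured digon. For $\X_6$ the core is two triangles $a\to u_i\rightrightarrows v_i\to a$; it comes from the once-punctured annulus with two boundary marked points. No arrow of a pendant path lies on a doubly infinite directed path. Thus $Z_P$ is a full subquiver of the core together with isolated vertices, and Lemma~\ref{lem:cut} applies.
\end{proof}

The next lemma gives both cases of Theorem~\ref{thm:main}(b).

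\begin{lemma}\label{lem:grading}
Let the coefficients be principal. Suppose that $\A$ is graded, with $\ZZ$ in degree $0$ and every cluster variable homogeneous of positive degree. Suppose also that some seed has exchange relations
\[
x_ux_u'=m_1x_v^2+m_2N,\qquad x_vx_v'=m_3x_u^2+m_4N,
\]
where $N$ is a monomial in its other cluster variables. Then $\A_\Op\neq\U_\Op$ for every $\Op$.
\end{lemma}

\begin{proof}
Put
\[
L=\frac{m_1m_4x_v^2+m_2m_3x_u^2+m_2m_4N}{x_ux_v}.
\]
Both $x_vL=m_4x_u'+m_2m_3x_u$ and $x_uL=m_2x_v'+m_1m_4x_v$ lie in $\A$. The given seed and each adjacent seed contain $x_u$ or $x_v$, so $L$ is a Laurent polynomial in all of them. Hence $L\in\U$ by Theorem~\ref{thm:bfz}(2).

The exchange relations give $2\deg x_u=\deg N=2\deg x_v$, so $L$ has degree $0$. The degree $0$ part of $\A_\Op$ is $R$, and $L\notin R$.
\end{proof}

\begin{theorem}\label{thm:x7}
If $Q$ is of type $\X_7$, then $\A_\Op^\bullet(Q)\neq\U_\Op$ for every $\Op$.
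\end{theorem}

\begin{proof}
The class consists of two quivers \cite{DO}. The first is three triangles $a\to u_i\rightrightarrows v_i\to a$. The second has arrows $u_i\to a\to v_i$ and $u_i\to v_i$, and $v_i\to u_j$ for $i\neq j$. Mutation at the center $a$ interchanges the two quivers, and any other mutation preserves the isomorphism type.

Assign degree $2$ to the center of the first quiver and degree $1$ to every other vertex of either quiver. The two monomials $M_k^\pm$ then have degree $3$ when $k$ is a center, and degree $2$ otherwise. So the assignment is compatible with mutation and grades $\A$. Apply Lemma~\ref{lem:grading} to $u_1,v_1$ in the first quiver, with $N=x_a$.
\end{proof}

\subsection{Cluster algebras from surfaces}

\begin{theorem}\label{thm:once}
If $Q$ comes from a once-punctured closed surface, then $\A_\Op^\bullet(Q)\neq\U_\Op$ for every $\Op$.
\end{theorem}

\begin{proof}
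There are no boundary segments and no self-folded triangles. So every exchange relation has the form \eqref{eq:ptolemy} with all $a_i$ arcs, and $\A$ is graded with every cluster variable in degree $1$.

Present the surface as a $4g$-gon with four consecutive sides $u,v,u^{-1},v^{-1}$. Take a triangulation containing the triangle on the first two of these sides and the triangle on the last two. Call their third sides $a$ and $a'$; these coincide if $g=1$. Lemma~\ref{lem:grading} applies with $N=x_ax_{a'}$.
\end{proof}

In the next three lemmas, $\A$ is a cluster algebra over $\ZZ$ coming from a marked surface $\Sigma$, and $I\subseteq\A$ is the ideal generated by all cluster variables. The frozen vertices are arbitrary unless we say otherwise. For a valuation $\nu$ we abbreviate $\nu(x_\gamma)$ to $\nu(\gamma)$.

\begin{lemma}\label{lem:boundary}
Suppose that $\Sigma$ has non-empty boundary and at least two marked points, and that its quiver has an arrow. Then $I=\A$.
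\end{lemma}

\begin{proof}
It suffices to find an exchange relation in which exactly one of the two monomials involves cluster variables. The other monomial is then a unit lying in $I$.

If there is a puncture, join it to a boundary segment $\alpha$ by a simple path, and widen the path to a once-punctured digon with sides $\alpha$ and $\beta$. The side $\beta$ is an arc. Otherwise $\Sigma$ would be the once-punctured monogon, which is excluded, or the once-punctured digon, whose quiver has no arrows. Now use \eqref{eq:digon}.

If $\Sigma$ is an unpunctured polygon, it has at least five vertices. Use \eqref{eq:ptolemy} for the quadrilateral on four consecutive ones.

In the remaining case, two different boundary segments can be joined by a non-separating simple path: connect two boundary components, or pass over a handle. Widen the path to a quadrilateral with these segments as opposite sides. Its other two sides are non-separating, so they are arcs. Use \eqref{eq:ptolemy} again.
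\end{proof}

We turn to the two hard cases, beginning with closed surfaces.

\begin{lemma}\label{lem:closed}
Suppose that $\Sigma$ is closed with at least two punctures and that the coefficients are principal. Then $I\cap\ZZ\neq0$.
\end{lemma}

\begin{proof}
Otherwise some prime containing $I$ is disjoint from the multiplicative set $\ZZ\setminus\{0\}$. Theorem~\ref{thm:val} gives a valuation $\nu$ that is positive on all cluster variables and zero on $\ZZ\setminus\{0\}$.

Consider a triangle with distinct sides $\rho,\sigma,\alpha$. Suppose that the corner between $\rho$ and $\sigma$ is the only corner of the triangle at its puncture. We claim that
\begin{equation}\label{eq:corner}
\nu(\alpha)>\min\{\nu(\rho),\nu(\sigma)\}.
\end{equation}
Cut the other corner between $\rho$ and $\sigma$ at that puncture. This gives an arc $\beta$ such that $\alpha$ and $\beta$ bound a once-punctured digon containing $\rho$ and $\sigma$. Eliminating $x_\beta$ from \eqref{eq:digon} yields
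\[
(m_1m_4-m_2m_3)\,x_\alpha=m_4x_\rho x_\rho'-m_2x_\sigma x_\sigma'.
\]
If $m_1m_4=m_2m_3$ then $\hat y_\rho=\hat y_\sigma^{\pm1}$, contrary to Theorem~\ref{thm:bfz}(1). So the coefficient of $x_\alpha$ has value $0$. Since $x_\rho'$ and $x_\sigma'$ have positive value, \eqref{eq:corner} follows.

If there are at least three punctures, take a triangle with three distinct vertices and let $\alpha$ be a side of least value. This contradicts \eqref{eq:corner}.

Suppose then that there are exactly two punctures $p$ and $q$, so that the genus $g$ is positive. Present $\Sigma$ as a $4g$-gon with opposite sides identified, with $p$ at the center and $q$ at the vertices. The $2g$ sides and the $4g$ spokes form a triangulation $T$. Each side $\delta$ is a diagonal of a quadrilateral bounded by four spokes $a_1,a_2,a_3,a_4$, whose vertices are alternately $p$ and $q$. Number these spokes cyclically so that $\nu(a_1)$ is least, and let $\delta'$ be the other diagonal.

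One diagonal forms a triangle with $a_2,a_3$, and the other forms a triangle with $a_3,a_4$. Applying \eqref{eq:corner} to both gives
\begin{align*}
\nu(\delta)+\nu(\delta')&>\min\{\nu(a_2),\nu(a_3)\}+\min\{\nu(a_3),\nu(a_4)\}\\
&\geq\min\{\nu(a_1)+\nu(a_3),\ \nu(a_2)+\nu(a_4)\}.
\end{align*}
The last step holds because the sum of the two minima is either $\nu(a_2)+\nu(a_4)$ or $\nu(a_j)+\nu(a_3)$ for some $j$. By \eqref{eq:ptolemy}, we have shown that
\[
\nu(M_\delta^++M_\delta^-)>\min\{\nu(M_\delta^+),\nu(M_\delta^-)\}.
\]
Hence $M_\delta^+$ and $M_\delta^-$ have the same value, and $\hat y_\delta$ reduces to $-1$ in the residue field of $\nu$.

Let $Y$ be the product of the $\hat y_\delta$ over the $2g$ sides $\delta$. It reduces to $1$, so $\nu(Y-1)>0$. On the other hand, in $Q_T$ each spoke has exactly one arrow to a side and one arrow from a side. So the spokes cancel from the product, and $Y\in\ZZ$. Moreover $Y\neq1$ by Theorem~\ref{thm:bfz}(1). Thus $\nu(Y-1)=0$, a contradiction.
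\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $\Sigma$ has non-empty boundary and exactly one marked point. Then $I=\A$.
\end{lemma}

\begin{proof}
Otherwise Theorem~\ref{thm:val} gives a valuation $\nu$ that is positive on all cluster variables and zero on the frozen variables. The surface has positive genus, no punctures, and one boundary segment $b$. The ends of a compatible family of arcs are linearly ordered between the two ends of $b$.

Take the two standard loops $c,d$ of a handle. Their ends alternate. Name them so that $\nu(c)\leq\nu(d)$, and read the ends in the direction that gives the order $c,d,c,d$. Cut the first corner between $c$ and $d$ to get a curve $w$. As $\Sigma$ is oriented, $w$ has one end just before the second end of $c$, and one just after the second end of $d$. The order is now
\[
b,\ (c,d),\ (w,c),\ (d,w),\ b,
\]
where the brackets mark the three corners of the triangle $\Delta$ with sides $c,d,w$.

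Cut the corner between $b$ and the first end of $c$ to get a curve $e$. The new triangle and $\Delta$ form a quadrilateral with diagonal $c$ and consecutive sides $b,d,w,e$. Alternatively, cut the corner between the last end of $w$ and $b$ to get a curve $e'$. This gives a quadrilateral with diagonal $w$ and consecutive sides $b,d,c,e'$. The curves $w,e,e'$ are nonzero in $H_1(\Sigma)$, so they differ from $b$ and are arcs. By \eqref{eq:ptolemy},
\[
x_cx_c'=m_1x_w+m_2x_dx_e,\qquad x_wx_w'=m_3x_c+m_4x_dx_{e'}.
\]
The first relation gives $\nu(w)>\min\{\nu(c),\nu(d)\}=\nu(c)$. The second then gives $\nu(c)>\min\{\nu(w),\nu(d)\}\geq\nu(c)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is Theorems~\ref{thm:x7} and \ref{thm:once}. For part (a), if $Q$ comes from a closed surface, use Lemma~\ref{lem:closed} to choose a nonzero $f\in I\cap\ZZ$. Otherwise put $f=1$. Let $\Op$ be the open set on which $f$ does not vanish, and let $P$ be a prime of $\A_\Op=\A_\Op^\bullet(Q)$.

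First, there is a seed in which $Z_P$ is bordered. For a surface with boundary, any seed will do by Lemma~\ref{lem:cut}. For a closed surface, $f$ is a unit, so some cluster variable is not in $P$; by Lemma~\ref{lem:cut} any seed containing it will do. The other cases of Theorem~\ref{thm:class} are covered by Lemma~\ref{lem:exceptional}.

Among these seeds, choose one in which $Z_P$ has the fewest vertices. By Lemma~\ref{lem:criterion} it is enough to show that $Z_P$ has no arrows. Suppose it has one. This arrow lies in a summand $C$ of $Z_P$ that is the quiver of a surface with boundary. Freeze the vertices outside $Z_P$, and delete the vertices of $Z_P\setminus C$, none of which is adjacent to $C$.

The cluster algebra of the resulting seed is contained in the local ring $(\A_\Op)_P$, because its frozen variables are not in $P$. By Lemma~\ref{lem:boundary} or Lemma~\ref{lem:one}, its cluster variables generate the unit ideal. So some sequence of mutations in $C$ produces a variable outside $P$. Apply this sequence to the chosen seed of $\A_\Op$. The new vanishing subquiver is a proper full subquiver of a mutation of $Z_P$. It is bordered by Lemma~\ref{lem:cut} and has fewer vertices, a contradiction.
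\end{proof}

\begin{remark}
In Lemma~\ref{lem:closed} we needed $\nu$ to vanish on only finitely many binomials, namely the determinants $m_1m_4-m_2m_3$ and $Y-1$. Their product therefore defines a suitable open set $\Op$.

Both theorems extend to disconnected quivers, with the two exceptions read as ``some component is of type $\X_7$ or comes from a once-punctured closed surface''. In part (a), multiply the elements $f$ of the components. In part (b), give degree $0$ to the other components; the element $L$ does not lie in the algebra they generate. Finally, a quiver has a maximal green sequence exactly when each of its components does.
\end{remark}

\begin{remark}
It is asserted in \cite[Theorem 10.10]{Mu1} that a surface with one marked point is never locally-acyclic. When that point is on the boundary, the assertion is contradicted by Mills' theorem, and by the proof above. We do not use it.
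\end{remark}

\end{document}
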